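\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Degenerate potentials and a sharp Riemann-Roch theorem for the Atiyah-Patodi-Singer index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We extend the Dai-Zhang Riemann-Roch theorem for the Atiyah-Patodi-Singer index of $D+TV$ to all potentials $V$ that degenerate to a fixed finite order along a submanifold. We assume no Clifford relations for $V$, no constant rank for the normal kernel, no total geodesy and no invertibility on the boundary. In the original setting we find the optimal order of the error, $(1+|a|)/T$, for spectral cuts $a$ in the optimal range $|a|\le c_0\sqrt T$. In general the operator on the submanifold carries a large potential of its own. This is unavoidable: the index can be unbounded in $T$, even when $V$ degenerates to first order.
\end{abstract}

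\section*{Introduction}

Dai and Zhang [DZ] proved the index theorem of Atiyah, Patodi and Singer [APS] by embedding a manifold with boundary into a ball. The central new result in their proof is a Riemann-Roch theorem [DZ, Theorem 2.4]. Given an embedding $Y\subset X$ and a potential $V$ on $X$ which degenerates along $Y$, it identifies the Atiyah-Patodi-Singer index of $D+TV$, for large $T$, with that of a Dirac type operator $D_Y$ on $Y$. There are three main hypotheses. The submanifold is totally geodesic, the boundary operator of $D_Y$ is invertible, and the normal derivative of $V$ is Clifford multiplication. The last is the fundamental assumption [DZ, (2.5)], which goes back to Bismut-Lebeau [BL] and Bismut-Zhang [BZ].

Several related results have been obtained since. Melrose and Rochon [MR] proved a $K$-theoretic index theorem for families with boundary. They lift an operator from $Y$ to $X$ by means of a Bott element, and are not concerned with the large $T$ behavior of a given potential. Liu [L] extended the embedding formula of [BZ] to equivariant $\eta$-forms with perturbation operators, keeping total geodesy and the fundamental assumption. On closed manifolds, Prokhorenkov and Richardson [PR] treated isolated zeros. Maridakis [Ma] treated submanifolds along which the leading term of $V^2$ is the squared distance times a positive endomorphism. He remarks that more general potentials involve other rates of vanishing, and normal solution spaces whose dimension may jump. Such jumps are likewise excluded in the adiabatic limit theorems of [BC] and [D].

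In this paper we remove the three hypotheses. We only ask that the small eigenvalues of $|V|$ be comparable to ${\rm dist}(\cdot,Y)^k$ for some integer $k\ge1$. Put $s=T^{1/(k+1)}$. We construct a Dirac type operator $D_Y$ and a potential $W$ on a bundle of finite rank over $Y$. Let $\nu_X(a)$ and $\nu_Y(a)$ be the indices of $D+TV$ and $D_Y+sW$ for the boundary conditions with spectral cut at $a$. We prove that
$$\nu_Y(a-\delta)\le\nu_X(a)\le\nu_Y(a+\delta),\qquad |a|\le c_0s,$$
with an explicit $\delta$ which, for fixed $a$, tends to zero as $T\to\infty$. We also obtain an equality of index classes for equivariant families.

For the potentials of [DZ] one has $W=0$ and $\delta=C(1+|a|)/T$, whereas the error term in [DZ, (3.9)] has order $T^{-1/2}$. We show that this $\delta$ and the range of $a$ are optimal up to constants. We also disprove the two simpler statements one might hope for. The equality of [DZ, Theorem 2.4] fails if invertibility is simply dropped. If the fundamental assumption is weakened to invertibility of the normal derivative, the index of $D+TV$ can be unbounded, so that no operator on $Y$ independent of $T$ computes it. We do not treat potentials whose eigenvalues vanish to several different orders.

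The rescaling and transplanting of normal solutions are taken from [BL]. The new ingredients are a reduction of the normal operator to finite rank, and an isometry which almost intertwines the two operators as forms. We work on manifolds with cylindrical ends, so that one estimate covers both the interior and the boundary.

Section 1 collects the properties of the index that we need. Section 2 states the Riemann-Roch theorem, which is proved in Section 3. Section 4 contains the examples. An appendix deals with the normal operator.

\section*{\S 1. Boundary problems for Dirac type operators and their indices}

In this section we fix notation and recall how the index depends on the boundary operator.

Let $X$ be a compact Riemannian manifold with possibly empty boundary. Let $E=E_+\oplus E_-$ be a Hermitian Clifford module with grading $\tau$, so that $c(e)$ is odd and skew-adjoint and $c(e)^2=-|e|^2$. A {\it Dirac type operator} is an odd, formally self-adjoint, first order differential operator $D$ with $[D,f]=c(df)$. A {\it potential} is a smooth, odd, self-adjoint endomorphism of $E$ which anticommutes with every $c(e)$.

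All data are taken to be products on a collar $[0,\alpha)\times\partial X$ (but see Remark 1.2). With $\gamma=c(\partial_r)$, one has there
$$D_+=\gamma(\partial_r+B),\eqno(1.1)$$
where $B$ is self-adjoint on $E_+|_{\partial X}$.

Let $B'$ be a self-adjoint operator which differs from $B$ by an endomorphism and a smoothing operator. We denote by $\nu(B',a)$ the index of
$$D_+:\{u\in H^1(X,E_+):\ 1_{[a,\infty)}(B')(u|_{\partial X})=0\}\longrightarrow L^2(X,E_-).$$
This operator is Fredholm ([APS], [BoW]). For given $B'$ its index does not depend on the zeroth order part of $D$. The Atiyah-Patodi-Singer index of $D$ is $\nu(B,0)$. Comparing domains gives
$$\nu(B',a')-\nu(B',a)=\#\left({\rm Spec}(B')\cap[a,a')\right),\qquad a\le a'.\eqno(1.2)$$
The index is locally constant in $B'$ while $a\notin{\rm Spec}(B')$. As in [DZ, Theorem 1.2], it follows that along a smooth path
$$\nu(B'_1,0)-\nu(B'_0,0)=-{\rm sf}\{B'_t\},\eqno(1.3)$$
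where the spectral flow counts eigenvalues passing from $(-\infty,0)$ to $[0,\infty)$. In particular,
$$B'_0\le B'_1\quad\Longrightarrow\quad\nu(B'_1,a)\le\nu(B'_0,a).\eqno(1.4)$$

Let $\widehat X$ be $X$ with the cylinder $(-\infty,0]\times\partial X$ attached. Let $F$ be the sum of a real constant and a self-adjoint smoothing operator on $E_+|_{\partial X}$. Let $M(F)$ be the bounded, odd, self-adjoint operator on $L^2(\widehat X,E)$ which is zero over $X$, and is $\gamma F$ on $E_+$ over the cylinder. Then $D+M(F)$ is self-adjoint on $H^1(\widehat X,E)$. The following is essentially due to [APS].

\medskip
{\bf Lemma 1.1.} {\it If $B+F$ has no spectrum in $(-\delta,\delta)$, where $\delta>0$, then $D+M(F)$ has no essential spectrum there, and ${\rm ind}(D+M(F))_+=\nu(B+F,0)$. If $B+F$ has a kernel, then $D+M(F)$ is not Fredholm.}

{\it Proof.} For $u\in H^1(E_+)$ supported in the open cylinder,
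$$\|(D+M(F))u\|^2=\|\partial_ru\|^2+\|(B+F)u\|^2,$$
and similarly on $E_-$. With Rellich's lemma this gives both assertions on the essential spectrum.

If $B+F$ is invertible, so is $\partial_r+B+F$ on ${\bf R}\times\partial X$. Hence $(D+M(F))_+$, followed by restriction to the cylinder, has a bounded right inverse. Restriction to $X$ identifies the kernel of this composition with the domain of the boundary problem. Thus $(D+M(F))_+$ is block triangular, and its diagonal blocks are the boundary problem and an isomorphism. Q.E.D.

\medskip
{\bf Remark 1.2.} The product structure is not a restriction. Suppose that the data are arbitrary, that a submanifold $Y$ meets $\partial X$ transversally at any angle, and that $B$ is a self-adjoint differential operator with $[B,f]=-\gamma c(df)$. Here $\gamma$ is defined by the inward unit normal. Choose a collar in which $Y$ is a product. Put $\phi_t(r,x)=((1-t)r+t\psi(r),x)$, where $\psi$ is nondecreasing, vanishes near $0$, and equals $r$ for $r\ge\alpha/2$. Cover $\phi_t$ by isomorphisms $TX\to\phi_t^*TX$ which start from the identity, fix $T\partial X$, keep $\partial_r$ inward pointing, and send $\partial_r$ to the unit normal when $t=1$ and $r$ is small. Pulling back the metric, $E$, $c$ and the potential deforms the data to product data with the same boundary operators. The principal symbol of the Calder\'on projection is unchanged, so the boundary problems stay elliptic and keep their indices. The deformation also preserves Definition 2.1 below.

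\section*{\S 2. A Riemann-Roch theorem for potentials degenerating to finite order}

In a) we construct the operator on the submanifold. In b) we state the main results.

\subsection*{a). The normal operator and its reductions}

Let $Y\subset X$ be a compact submanifold of codimension $n\ge1$ with $\partial Y=Y\cap\partial X$, which is a product in the collar. Let $\pi:N\to Y$ be its normal bundle and ${\rm II}$ its second fundamental form. We write $e_i$ and $e_\alpha$ for orthonormal frames of $TY$ and $N$, and $Z$ for the variable in $N_y$.

\medskip
{\bf Definition 2.1.} {\it Let $k\ge1$ be an integer. A potential $V$ degenerates to order $k$ along $Y$ if it is invertible off $Y$, and there is $C>0$ such that, for $x$ near $Y$, each eigenvalue $\lambda$ of $V(x)$ satisfies}
$$|\lambda|\ge C^{-1}\qquad\mbox{\it or}\qquad C^{-1}{\rm dist}(x,Y)^k\le|\lambda|\le C\,{\rm dist}(x,Y)^k.$$

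Fix such a $V$. Near $Y$ the two groups of eigenvalues define a smooth splitting $E=E^0\oplus E^1$, with $E^0|_Y=\ker V$. Its projections $P^0$, $P^1$ commute with $\tau$, $c(e)$ and $V$. Fix an even unitary Clifford connection $\nabla$ which preserves the splitting, and write $D=c\circ\nabla+L$. Identify a tube around $Y$ with a neighborhood of the zero section of $N$ by the exponential map. Identify $E$ there with $\pi^*(E|_Y)$ by radial parallel transport. Then
$$V|_{E^0}=V_k(y,Z)+V_{k+1}(y,Z)+\cdots,$$
where $V_j$ is a homogeneous polynomial of degree $j$ in $Z$, and $V_k$ is invertible for $Z\ne0$. The {\it normal operator} is
$$A_y=\sum_\alpha c(e_\alpha)\frac{\partial}{\partial Z_\alpha}+V_k(y,Z)\quad\mbox{on}\quad{\cal H}_y=L^2(N_y,E^0_y).\eqno(2.1)$$
It is self-adjoint with compact resolvent (Proposition A.1), and anticommutes with $\tau$ and $c(TY)$. The dimension of its kernel may jump with $y$.

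\medskip
{\bf Definition 2.2.} {\it A reduction of $A$ is a pair $(K,W)$, of product form in the collar, with the following properties.}

(a) {\it $K\subset{\cal H}$ is a subbundle of finite rank, invariant under $\tau$ and $c(TY)$, and locally spanned by smooth families of Schwartz functions. We denote by $p$ the orthogonal projection onto $K$.}

(b) {\it $W$ is a potential on $K$, and there is $b>0$ such that $f(A)=f(W)p$ for all $f\in C_c(-b,b)$.}

\medskip
If $\dim\ker A_y$ is locally constant, then $(\ker A,0)$ is a reduction. If $Y$ is oriented and even dimensional, as in [DZ], then {\it a reduction always exists} (Theorem A.2).

The connection $\nabla'=\nabla-\frac12\sum_jc(e_j)c({\rm II}(\cdot,e_j))$ on $E^0|_Y$ is a Clifford connection for $TY$. Together with the normal connection it defines horizontal derivatives $\nabla^H$ of sections of $\pi^*E^0$ over $N$. Set
$$D_0=\sum_ic(e_i)\nabla^H_{e_i}+(P^0LP^0)|_Y+V_{k+1},\qquad D_Y=pD_0p.\eqno(2.2)$$
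Then $D_Y$ is a Dirac type operator on $K$. It has the form (1.1) in the collar, with a boundary operator $B_Y$. For $T>0$ and $s=T^{1/(k+1)}$ we compare
$$D_T=D+TV\qquad\mbox{and}\qquad D_{Y,s}=D_Y+sW.$$
Their boundary operators are $B_T=B-T\gamma V$ and $B_{Y,s}=B_Y-s\gamma W$.

\subsection*{b). Statement of the results}

Fix a reduction $(K,W)$. Let $\varepsilon=\varepsilon(T,a)$ be given by any one of the following formulas which applies.

\medskip
(i) $\varepsilon=s^{-1/2}+|a|/s$, with no further assumption.

(ii) $\varepsilon=(1+|a|)/s$, if $W=0$ or if $Y$ is totally geodesic.

(iii) $\varepsilon=(1+|a|)/s^2$, if $k$ is odd, $W=0$, and $K$ consists of even functions of $Z$.

\medskip
{\bf Theorem 2.3.} {\it There are $C,c_0,T_0>0$ such that for $T\ge T_0$ and $|a|\le c_0s$, with $\delta=C\varepsilon$,
$$\nu(B_{Y,s},a-\delta)\le\nu(B_T,a)\le\nu(B_{Y,s},a+\delta).\eqno(2.3)$$
In particular, $\nu(B_T,a)=\nu(B_{Y,s},a)$ if $B_{Y,s}$ has no eigenvalue in $[a-\delta,a+\delta)$.}

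\medskip
We shall deduce this from an exact statement which allows perturbed boundary operators, as in [MP] and [L].

\medskip
{\bf Theorem 2.4.} {\it Let $R>0$. There are $C,c_0,T_0>0$, and for each $T\ge T_0$ an isometry $J_\partial:L^2(\partial Y,K_+)\to L^2(\partial X,E_+)$, with the following property. Let $|a|\le c_0s$ and $\delta=C\varepsilon$. Let $F$ be a self-adjoint smoothing operator with $\|F\|\le R$, such that $B_{Y,s}+F$ has no spectrum in $(a-\delta,a+\delta)$. Then $a$ is not an eigenvalue of $B_T+J_\partial FJ_\partial^*$, and
$$\nu(B_T+J_\partial FJ_\partial^*,a)=\nu(B_{Y,s}+F,a).\eqno(2.4)$$
Suppose that $X$ and $Y$ are the fibers of smooth bundles over a compact manifold $M$, and that all data, including $(K,W)$ and $F$, are smooth over $M$ and invariant under a compact Lie group $G$. Then the constants are uniform, and (2.4) holds for the index classes in $K_G(M)$.}

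\medskip
{\bf Corollary 2.5.} {\it Consider the setting of {\rm [DZ, Section 2]}, without total geodesy and without {\rm [DZ, Assumption 2.3]}. Let $B_Y$ be the boundary operator defined there. Then for $T\ge T_0$ and $|a|\le c_0\sqrt T$,}
$$\nu\Bigl(B_Y,a-\frac{C(1+|a|)}T\Bigr)\le\nu(B_T,a)\le\nu\Bigl(B_Y,a+\frac{C(1+|a|)}T\Bigr).\eqno(2.5)$$

{\it Proof.} Here $k=1$, $D=D^\xi+E_X$ and $E^0|_Y=(S(TY)\otimes\mu)\widehat\otimes\wedge^*(N^*)$. By [DZ, Theorem A.3], $\ker A$ is $e^{-|Z|^2/2}$ times the part of exterior degree zero. So we are in case (iii). Take for $\nabla$ the block diagonal part of the tensor product connection. Then $P^0LP^0=P^0E_XP^0$. The Gaussian is horizontally constant, so $p\nabla^Hp$ is the connection of $S(TY)\otimes\mu$, by [DZ, (2.7)]. Finally $pV_2p=0$, since $V_2$ reverses the parity of the exterior degree. Thus (2.2) is the operator $D^\mu+E_Y$ of [DZ, (2.10)]. Q.E.D.

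\medskip
If $\lambda=\min|{\rm Spec}(B_Y)|>0$, we recover [DZ, Theorem 2.4] as soon as $T>\max(T_0,C/\lambda)$. The constants are uniform in compact smooth families of data, in which $\lambda$ may be arbitrarily small. By Proposition A.3, the same rate holds for a larger class of first order potentials.

\section*{\S 3. Proof of Theorems 2.3 and 2.4}

In a) we transplant sections from $Y$ to $X$. In b) and c) we show that sections of bounded energy are close to transplanted ones. In d) we construct an almost intertwining isometry. In e) we prove an abstract comparison of indices, and in f) we conclude.

We work on $\widehat X$ and $\widehat Y$, with $s$ large and $|a|\le c_0s$, where $c_0\le1$ is small. Constants do not depend on $T$ or $a$. They are uniform along the cylinders, since the data are translation invariant there. Put
$${\bf D}=D_T+M(-a),\qquad{\bf d}=D_{Y,s}+M(-a),$$
$$\|u\|_{\bf D}=\|u\|+\|{\bf D}u\|,\qquad\|v\|_{\bf d}=\|v\|+\|{\bf d}v\|,$$
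and let $\|\cdot\|_1$ be the $H^1$ norm. Throughout, $u\in H^1(\widehat X,E)$ and $v\in H^1(\widehat Y,K)$. On the cylinders $M(-a)=-a\gamma\tau$, which commutes with $A$, $W$ and $p$.

\subsection*{a). Transplanting sections}

Fix a tube $|Z|<2\rho$, and write $dv_X=\kappa\,dv_Y\,dZ$ on it. Let $\chi(|Z|)$ be a cutoff with values in $[0,1]$, equal to $1$ for $|Z|\le\rho/2$ and supported in $|Z|<\rho$. As in [BL], set
$$({\cal S}w)(y,Z)=\kappa^{-1/2}s^{n/2}w(y,sZ),\qquad I=\chi{\cal S}:L^2(\widehat Y,{\cal H})\to L^2(\widehat X,E).$$
Then $\|I\|\le1$, and $I$ commutes with $\tau$ and $M(-a)$. On fixed smooth families of Schwartz functions, $I^*I-1=O(s^{-\infty})$.

\medskip
{\bf Lemma 3.1.} {\it On sections of $\pi^*E^0$ over $|Z|\le\rho s$,
$${\cal S}^{-1}P^0D_T{\cal S}=sA+D_0+s^{-1}D_1+s^{-2}D_2(s).\eqno(3.1)$$
Here $D_1$ and $D_2(s)$ are first order operators whose coefficients, with all their derivatives, grow at most polynomially in $Z$, uniformly in $s$. If ${\rm II}=0$, then $D_1$ contains no horizontal derivatives. If $k$ is odd, the reflection $Z\mapsto-Z$ commutes with $D_0$ and anticommutes with $A$ and $D_1$.}

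{\it Proof.} (Compare [BL, Section 8].) By the Jacobi equation, the radially parallel extensions of $e_\alpha$ and $e_i$ are
$$\partial/\partial Z_\alpha+O(|Z|^2)\qquad\mbox{and}\qquad e_i^H+\sum_j\langle{\rm II}(e_i,e_j),Z\rangle e_j^H+O(|Z|^2).$$
In our trivialization the Clifford actions of these vectors are independent of $Z$, and $\nabla$ differs from $\pi^*(\nabla|_Y)$ by $O(|Z|)$. Put $H=\sum_i{\rm II}(e_i,e_i)$. Then $\kappa=1-\langle H,Z\rangle+O(|Z|^2)$, so conjugation by $\kappa^{1/2}$ adds $\frac12c(H)+O(|Z|)$. On the other hand, $\sum c(e_i)\nabla_{e_i}=\sum c(e_i)\nabla'_{e_i}-\frac12c(H)$. Hence on $E^0$
$$\kappa^{1/2}P^0D\kappa^{-1/2}=(A-V_k)+(D_0-V_{k+1})+O(|Z|)\nabla^H+O(|Z|^2)\partial_Z+O(|Z|).$$
Now rescale, using $TV(y,Z/s)=sV_k+V_{k+1}+s^{-1}V_{k+2}+\cdots$ and Taylor's formula. The operator $D_1$ is the sum of $V_{k+2}$ and of terms of the types $Z\nabla^H$, $ZZ\partial_Z$ and $Z$. Those of the first type come from ${\rm II}$. All the assertions follow. Q.E.D.

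\medskip
Call a family of bundle maps $\beta_s:K_y\to C^\infty(N_y,E_y)$ {\it admissible} if its values are supported in $|Z|\le\rho s$, and all its $y$-derivatives are bounded in every Schwartz seminorm, uniformly in $s$ and $y$. Dilations commute with horizontal derivatives. Differentiation under the integral sign therefore gives
$$\|{\cal S}\beta_sv\|\le C\|v\|,\qquad\|({\cal S}\beta_s)^*u\|_1\le C\|u\|_1.\eqno(3.2)$$

By (3.1), for sections $v$ of $K$,
$${\bf D}Iv-I{\bf d}v=I\bigl(s(A-W)+(1-p)D_0\bigr)v+P^1LIv+s^{-1}{\cal R}v.\eqno(3.3)$$
Here ${\cal R}v={\cal S}(\sum_i\beta_i\nabla_{e_i}v+\beta_0v)$ with admissible coefficients. It includes the $O(s^{-\infty})$ term coming from $d\chi$. Since $p$ commutes with $c(TY)$, the operator $(1-p)D_0$ has order zero on $K$.

\subsection*{b). Lower bounds}

Choose even functions $f_0,f_1\in C_c^\infty(-b,b)$ with values in $[0,1]$, such that $f_0=1$ on $[-b/2,b/2]$ and $f_1=1$ on ${\rm supp}\,f_0$. Let
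$$\Pi=1_{(-b,b)}(A)=1_{(-b,b)}(W)p.$$
This projection need not be continuous in $y$, and it will never be differentiated.

\medskip
{\bf Proposition 3.2.} {\it The following estimates hold, the norm of $P^1u$ being taken over the tube:
$$\|u\|_1\le C(\|{\bf D}u\|+s\|u\|),\qquad\|P^1u\|\le CT^{-1}\|u\|_{\bf D},\eqno(3.4)$$
$$s\|u\|\le C\bigl(\|{\bf D}u\|+s\|f_0(A)I^*u\|\bigr),\eqno(3.5)$$
$$\|(1-\Pi)v\|\le Cs^{-1}\|v\|_{\bf d},\qquad\|v\|_1\le C(1+|a|+s^{1/2})\|v\|_{\bf d}.\eqno(3.6)$$
If $W=0$, the term $s^{1/2}$ can be omitted.}

{\it Proof.} {\it Step 1. Proof of (3.4).} We have $D_T^2=D^2+T\{D,V\}+T^2V^2$, where the anticommutator $\{D,V\}$ has order zero. Its $E^0$-$E^0$ block is $O(|Z|^{k-1})$, and for every $\eta>0$
$$T|Z|^{k-1}=s^2|sZ|^{k-1}\le\eta T^2|Z|^{2k}+C_\eta s^2.$$
The other blocks, and the region outside the tube, contribute at most $CT|Vu|\,|u|$ pointwise. Hence
$$\|D_Tu\|^2\ge\|Du\|^2+\tfrac12T^2\|Vu\|^2-Cs^2\|u\|^2.\eqno(3.7)$$
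This gives the first estimate.

Let $\chi_1(|Z|)$ be a cutoff equal to $1$ near $0$ and supported in $|Z|<\rho'$. The radius $\rho'<\rho/2$ will be fixed in Step 2. Write $u=u'+u''$ with $u'=\chi_1P^0u$. The commutator $[D_T,\chi_1P^0]=[{\bf D},\chi_1P^0]$ is bounded independently of $T$. Also $|u''|\le C|Vu''|$ pointwise. Since $T\ge s^2$, (3.7) gives
$$T\|u''\|\le C\|D_Tu''\|\le C(\|D_Tu\|+\|u\|).\eqno(3.8)$$
As $|a|\le s$, the same holds with ${\bf D}$ in place of $D_T$. This gives the second estimate.

{\it Step 2. Proof of (3.5).} Write $u'={\cal S}w$, so that $w=I^*u'$, and put
$$\|w\|_*^2=\|\partial_Zw\|^2+\|(1+|Z|^k)w\|^2.$$
Let $D'=P^0DP^0$. Then
$$\|D_Tu'\|^2\ge\|D'u'\|^2+T\langle\{D',V\}u',u'\rangle+T^2\|Vu'\|^2.$$
Let $\eta>0$. Apply the Lichnerowicz formula and discard the horizontal derivatives. For $\rho'$ small this gives
$$\|D'u'\|^2\ge(1-\eta)s^2\|\partial_Zw\|^2-C_\eta\|w\|^2.$$
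On $E^0$ we have
$$\{D',V\}=\sum_\alpha c(e_\alpha)\partial_\alpha V_k+O(|Z|^k),\qquad V^2=V_k^2+O(|Z|^{2k+1}).$$
After rescaling, these two errors contribute at most $C(s+\rho's^2)\|w\|_*^2$. The main terms add up to the quadratic form of $s^2A^2$. So for $\rho'$ small and $s$ large,
$$\|D_Tu'\|^2\ge s^2\bigl(\|Aw\|^2-2\eta\|w\|_*^2\bigr).$$
By (A.1), $\|w\|_*^2\le C(\|Aw\|^2+\|w\|^2)$. By the spectral theorem,
$$\|Aw\|^2\ge\tfrac14b^2\bigl(\|w\|^2-\|f_0(A)w\|^2\bigr).$$
Fixing $\eta$ small, we obtain $s\|u'\|\le C(\|D_Tu'\|+s\|f_0(A)I^*u'\|)$. Together with (3.8) this yields
$$s\|u\|\le C\bigl(\|D_Tu\|+\|u\|+s\|f_0(A)I^*u\|\bigr).$$
Now $\|D_Tu\|\le\|{\bf D}u\|+c_0s\|u\|$. For $c_0$ small and $s$ large, (3.5) follows.

{\it Step 3. Proof of (3.6).} Since $\{D_Y,W\}$ has order zero,
$$\|D_{Y,s}v\|^2\ge\|D_Yv\|^2+s^2\|Wv\|^2-Cs\|v\|^2,$$
and the last term is absent if $W=0$. This gives the second estimate. Apply the same inequality to $v'=(1-f_0(W))v$, for which $|Wv'|\ge b|v'|/2$. For $c_0$ small we get $s\|v'\|\le C\|{\bf d}v'\|$. As $f_0$ is even, $f_0(W)$ commutes with $c(TY)$, so $[{\bf d},f_0(W)]=[D_Y,f_0(W)]$ is bounded. Since $\|(1-\Pi)v\|\le\|v'\|$, the first estimate follows. Q.E.D.

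\subsection*{c). Concentration on the low normal modes}

Set $\Theta=If_1(W):L^2(\widehat Y,K)\to L^2(\widehat X,E)$ and $\Phi=\Theta\Theta^*=If_1(A)^2I^*$.

\medskip
{\bf Proposition 3.3.} {\it One has}
$$\|(1-\Phi)u\|+\|(1-\Pi)I^*u\|\le Cs^{-1}\|u\|_{\bf D}.\eqno(3.9)$$

{\it Proof.} By Definition 2.2, $(A-W)f_1(W)=0$. Also $[{\bf d},f_1(W)]$ is an endomorphism independent of $s$ and $a$. Hence (3.3) gives
$${\cal G}:={\bf D}\Theta-\Theta{\bf d}={\cal S}\Bigl(s^{-1}\sum_i\beta_i'\nabla_{e_i}+\beta_0'\Bigr)$$
with admissible coefficients. Now $[{\bf D},\Phi]={\cal G}\Theta^*-\Theta{\cal G}^*$. By (3.2) and (3.4),
$$\|[{\bf D},\Phi]u\|\le C(\|u\|+s^{-1}\|u\|_1)\le C\|u\|_{\bf D}.$$
Moreover,
$$f_0(A)I^*(1-\Phi)=f_0(A)(1-I^*I)f_1(A)^2I^*=O(s^{-\infty}).$$
Applying (3.5) to $(1-\Phi)u$ bounds the first term of (3.9). The bound for the second follows, because
$$(1-\Pi)I^*\Phi=(1-\Pi)(I^*I-1)f_1(A)^2I^*=O(s^{-\infty}).$$
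Q.E.D.

\subsection*{d). An almost intertwining isometry}

{\bf Proposition 3.4.} {\it There is an even isometry $J:L^2(\widehat Y,K)\to L^2(\widehat X,E)$, independent of $a$ and preserving $H^1$, such that
$$\|(1-JJ^*)u\|\le Cs^{-1}\|u\|_{\bf D},\qquad|\langle({\bf D}J-J{\bf d})v,u\rangle|\le C\varepsilon\|v\|_{\bf d}\|u\|_{\bf D}.\eqno(3.10)$$
It acts fiberwise over $\widehat Y$. On the cylinder it is independent of $r$ and commutes with $\gamma$.}

{\it Proof.} We first prove the second estimate for a map $I'$ which is not yet isometric.

In cases (i) and (ii), let $I'=I|_K$. The operators $A$ and $W$ are self-adjoint and agree on the range of $\Pi$. Hence on $K$
$$A-W=(1-\Pi)(A-W)(1-\Pi).$$
Also $(1-p)D_0v$ lies in the range of $1-\Pi$. Pairing (3.3) with $u$, we find that $|\langle({\bf D}I-I{\bf d})v,u\rangle|$ is at most
$$C\bigl(s\|(1-\Pi)v\|+\|v\|\bigr)\|(1-\Pi)I^*u\|+C\|v\|\,\|P^1u\|+s^{-1}\|{\cal R}v\|\,\|u\|.$$
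By (3.4), (3.6) and (3.9), the first two terms are at most $Cs^{-1}\|v\|_{\bf d}\|u\|_{\bf D}$. For the last we have $\|{\cal R}v\|\le C\|v\|_1$ in general, and $\|{\cal R}v\|\le C(\|v\|+s^{-1}\|v\|_1)$ if ${\rm II}=0$. Now (3.6) gives the estimate in both cases.

In case (iii) we have $K=\ker A$ and $\Pi=p$. We use a parity cancellation, familiar from the harmonic approximation [S]. Put
$$j=-A^{-1}(1-p)D_0|_K,\qquad I'=I(1+s^{-1}j).$$
Then $j$ is a smooth bundle map into Schwartz functions (Proposition A.1), and it commutes with $\tau$. On the cylinder it commutes with $\gamma\tau$, because $D_0-\gamma\partial_r$ does and $(1-p)\gamma\partial_rp=0$. Since $Aj+D_0-D_Y=0$ on $K$, (3.1) gives
$${\bf D}I'v-I'{\bf d}v=s^{-1}I(D_1+D_0j-jD_Y)v+P^1LI'v+s^{-2}{\cal R}'v,$$
with $\|{\cal R}'v\|\le C\|v\|_1$. By Lemma 3.1, $(D_1+D_0j-jD_Y)v$ is an odd function of $Z$. It is therefore orthogonal to $K$, and its norm is at most $C\|v\|_1$. By (3.9), (3.4) and $T\ge s^2$, the pairing with $u$ is at most $Cs^{-2}\|v\|_1\|u\|_{\bf D}$. Again (3.6) gives the estimate.

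In all cases, let $\Gamma=(I'^*I')^{-1/2}$ and $J=I'\Gamma$. Here $\Gamma$ is a smooth endomorphism of $K$ commuting with $\tau$, and with $\gamma\tau$ on the cylinder. In the $C^1$ norm, $\Gamma-1$ is $O(s^{-\infty})$ in cases (i) and (ii). It is $O(s^{-2})$ in case (iii), since $pj=0$. So $\|[{\bf d},\Gamma]v\|\le C\varepsilon\|v\|_{\bf d}$. The second estimate in (3.10) now follows from
$${\bf D}J-J{\bf d}=({\bf D}I'-I'{\bf d})\Gamma+I'[{\bf d},\Gamma].$$
Finally $\|J-I|_K\|\le C/s$, so $\|(1-JJ^*)\Phi\|\le C/s$. With (3.9) this gives the first estimate. Q.E.D.

\subsection*{e). A comparison of indices}

In the next lemma only the intertwining error has to be small compared with the gap. This is what lets us use the rate $s^{-2}$ of case (iii).

\medskip
{\bf Lemma 3.5.} {\it Let ${\cal D}_1,{\cal D}_2$ be odd self-adjoint operators on graded Hilbert spaces $H_1,H_2$, and let $R_l=({\cal D}_l-i)^{-1}$. Let $J:H_2\to H_1$ be an even isometry, and $q=1-JJ^*$. Suppose that ${\cal D}_2$ has no essential spectrum in $(-\delta,\delta)$, where $0<\delta\le1$, and that
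$$\eta:=\|R_1J-JR_2\|\le\delta/100,\qquad\|qR_1\|\le1/100.$$
Then ${\cal D}_{1,+}$ is Fredholm and has the same index as ${\cal D}_{2,+}$.}

{\it Proof.} Let $\pi_-=(1-\tau)/2$. The orthogonal projection onto the graph of ${\cal D}_{l,+}$ is
$$P_l=\pi_-+{\rm Re}\,R_l+\tau\,{\rm Im}\,R_l.$$
The restriction of $\pi_-$ to ${\rm ran}\,P_l$ is ${\cal D}_{l,+}$, with the graph norm on its domain. Since $R_l^*=-\tau R_l\tau$, the hypotheses also hold for the adjoints of the resolvents. Hence $\|P_1J-JP_2\|\le2\eta$.

The operator $Q=qP_1q$ satisfies $\|Q-Q^2\|=\|qP_1J\|^2\le4\eta^2$ and $\|Q-\pi_-q\|\le2/100$. So $P_3=1_{(1/2,\infty)}(Q)$ satisfies $\|P_3-Q\|\le\eta$ and $\|P_3-\pi_-q\|\le3/100$. Therefore $\pi_-$ maps ${\rm ran}\,P_3$ isomorphically onto ${\rm ran}\,\pi_-q$, with inverse of norm at most $2$.

Put $P'=JP_2J^*+P_3$. Then $\pi_-:{\rm ran}\,P'\to H_{1,-}$ is the direct sum of ${\cal D}_{2,+}$ and this isomorphism. It has an inverse modulo compact operators, of norm at most $2/\delta$. On the other hand, $\|P_1-P'\|\le5\eta<\delta/2$. So $P_1:{\rm ran}\,P'\to{\rm ran}\,P_1$ is an isomorphism, and the segment from $\pi_-$ to $\pi_-P_1$ consists of Fredholm operators on ${\rm ran}\,P'$. Q.E.D.

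\subsection*{f). End of the proofs}

{\it Proof of Theorem 2.4.} Let $J_\partial$ be the restriction of $J$ to a cross section of the cylinder. Put
$${\cal D}_1={\bf D}+M(J_\partial FJ_\partial^*),\qquad{\cal D}_2={\bf d}+M(F).$$
Since $M(J_\partial FJ_\partial^*)J=JM(F)$, we have ${\cal D}_1J-J{\cal D}_2={\bf D}J-J{\bf d}$. The graph norms change by a factor at most $1+R$. From $R_1J-JR_2=R_1(J{\cal D}_2-{\cal D}_1J)R_2$ and (3.10), we get
$$\|R_1J-JR_2\|\le C'\varepsilon,\qquad\|qR_1\|\le C'/s.$$
Take $C=100C'$. Choose $c_0$ and $T_0$ so that $\delta=C\varepsilon\le1$ and $s\ge C$. Lemmas 1.1 and 3.5 give the invertibility of $B_T+J_\partial FJ_\partial^*-a$, and (2.4).

For families the estimates are uniform by compactness, and all the constructions are $G$-invariant. Regard the $L^2$ spaces as Hilbert $C(M)$-modules. Then $J$ is an adjointable isometry. The resolvents are norm continuous in local trivializations, so $f({\cal D}_2)$ is a compact module operator for $f\in C_0(-\delta,\delta)$. The proofs of Lemmas 1.1 and 3.5 use only isomorphisms, continuous functional calculus and a norm continuous path of Fredholm operators. They apply unchanged, and give equality in $K_G(M)$. Q.E.D.

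\medskip
{\it Proof of Theorem 2.3.} Take $R=2$ above, and let $F=2\delta\,1_{[a-\delta,a+\delta)}(B_{Y,s})\ge0$. The operators $B_{Y,s}\pm F$ have no spectrum in $(a-\delta,a+\delta)$, and
$$1_{[a,\infty)}(B_{Y,s}\pm F)=1_{[a\mp\delta,\infty)}(B_{Y,s}).$$
By (2.4), $\nu(B_{Y,s},a\mp\delta)=\nu(B_T\pm J_\partial FJ_\partial^*,a)$. Now (1.4) gives (2.3). Q.E.D.

\section*{\S 4. Sharpness of the Riemann-Roch theorem}

In a) we show that (2.5) is optimal. In b) we show that $W$ cannot be dispensed with. We make no claim of optimality for the rates (i) and (ii).

Both examples live on $X=Y\times\Sigma$. Here $Y$ is a disc with a product collar and boundary ${\bf R}/2\pi{\bf Z}$, and $\Sigma=S^4$ has a metric which is flat near a point $o$. We embed $Y$ as $Y\times\{o\}$. We twist the spinors of $Y$ by a line bundle so that its boundary operator is $\Lambda=-i\partial_\theta$, with spectrum ${\bf Z}$.

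Let $S=S_+\oplus S_-$ be the spinors of ${\bf R}^4$, with grading $\tau_S$. Let $v(Z)$ be a linear family of odd self-adjoint endomorphisms of a graded space $\xi$, invertible for $Z\ne0$. Using $v$ as a clutching function, we extend $(\xi,v)$ from a neighborhood of $o$ to $\Sigma$, with $v$ invertible off $o$ and with a connection which is trivial near $o$. Put
$${\cal A}_T=D^\xi_\Sigma+T\,\tau_S\otimes v.$$
This operator is odd for the grading $\tau'$ of $S(T\Sigma)\otimes\xi$. On $X$ take its graded sum with the Dirac operator of $Y$. Identifying the half spinor bundles of $Y$ along $\partial Y$ by $\pm\gamma$, one finds
$$B_T=\Lambda\tau'+{\cal A}_T.\eqno(4.1)$$

Let $(\xi_2,v_2)$ be the standard model of [DZ, (2.5)], with $\xi_2=S^*$. By [DZ, Appendix], its normal operator $A_2$ has ${\rm Spec}(A_2^2)=\{0,2,4,\dots\}$. Its kernel is spanned by $\psi_2=e^{-|Z|^2/2}\sigma$, where $\sigma\in S\otimes S^*$ is an even nondegenerate tensor.

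For this model, (3.5) applied to $(\Sigma,o)$ shows that ${\cal A}_T$ has at most one eigenvalue in some interval $(-c_1\sqrt T,c_1\sqrt T)$. The spectrum is symmetric, and ${\cal A}_TI\psi_2=O(T^{-\infty})$. So for large $T$, $\ker{\cal A}_T$ is spanned by an even unit vector $\psi$, which equals the normalized $I\psi_2$ up to $O(T^{-\infty})$.

\subsection*{a). The error term and the range of spectral cuts}

{\bf Theorem 4.1.} {\it There are data satisfying all the hypotheses of {\rm [DZ, Section 2]} except Assumption 2.3, with $B_Y=\Lambda$, for which the following holds. For large $T$ and every integer $0\le m\le c_2\sqrt T$,
$$\nu(B_T,a)>\nu\Bigl(B_Y,a+\frac{m+1}T\Bigr)\qquad\mbox{at}\quad a=m-\frac{m+1}T.\eqno(4.2)$$
In particular $\nu(B_T,0)=\nu(B_Y,0)+1$ for all large $T$. There are also such data for which (2.5) fails at $a=2\sqrt T$ for large $T$, whatever the constant $C$.}

{\it Proof.} Use the standard model. Let $h:\Sigma\to[0,\frac12]$ be smooth and equal to $|Z|^2$ near $o$. Change the metric near $\partial X$ to $dr^2+(1-h)^{-2}d\theta^2+g^{T\Sigma}$, cutting off in $r$. Since $h=O(|Z|^2)$, $Y$ stays totally geodesic. After conjugation by the square root of the volume density, $\Lambda$ in (4.1) is replaced by $(1-h)\Lambda$. Add to $D$ a zeroth order term, vanishing on $Y$, which adds $-h\tau'$ to the boundary operator. Then $B_Y=\Lambda$, and on the Fourier mode $e^{im\theta}$,
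$$B_T={\cal A}_T+m\tau'-(m+1)h\tau'.$$

The operator ${\cal A}_T+m\tau'$ has the eigenvector $\psi$ with eigenvalue $m$. Its other eigenvalues have modulus at least $c_1\sqrt T$. For $c_2$ small, the last term leaves one eigenvalue $\lambda_m$ separated from the others by at least $c_1\sqrt T/2$. Gaussian integration gives $\langle h\psi,\psi\rangle=2/T+O(T^{-\infty})$ and $\|h\psi\|=O(1/T)$. By the Kato-Temple inequality [K], an isolated eigenvalue differs from the Rayleigh quotient by at most a constant times the squared residual divided by the gap. Thus
$$\lambda_m=m-\frac{2(m+1)}T+O\bigl((m+1)^2T^{-5/2}\bigr).$$
So $m-\frac12<\lambda_m<a$ for large $T$. By (2.5), $\nu(B_T,m-\frac12)=\nu(B_Y,m-\frac12)=\nu(B_Y,m)$. Now (1.2) gives (4.2). The case $m=0$ and the upper bound in (2.5) give the value of $\nu(B_T,0)$.

For the last assertion take $h=0$. The spectrum of (4.1) consists of ${\bf Z}$ and of the numbers $\pm\sqrt{m^2+\lambda^2}$, where $m\in{\bf Z}$ and $\lambda>0$ is an eigenvalue of ${\cal A}_T$. Transplanting an eigenfunction of $A_2$ gives such a $\lambda$ with $\lambda^2=2T+o(1)$. The two indices agree at the cut $-\frac12$. By (1.2), $\nu(B_T,a)-\nu(B_Y,a)\ge\sqrt T$ at $a=2\sqrt T$, whereas (2.5) would bound this difference by $1$. Q.E.D.

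\subsection*{b). A first order potential with unbounded index}

{\bf Theorem 4.2.} {\it On $X=Y\times S^4$ there are a Dirac type operator $D$ and a smooth potential $V$, degenerating to order one along $Y$, such that the Atiyah-Patodi-Singer index of $D+TV$ is unbounded as $T\to+\infty$.}

{\it Proof.} {\it Step 1. A zero mode which is odd in $Z$.} Let
$$\xi_1=({\rm Sym}^2S_+\otimes S_-)\oplus({\rm Sym}^2S_-\otimes S_+)$$
be the kernel of Clifford multiplication ${\bf R}^4\otimes S\to S$, graded as displayed. Let $v_1(Z)$ be the compression of $1\otimes ic(Z)$ to $\xi_1$. This is the Rarita-Schwinger symbol. Its eigenvalues are $\pm|Z|$ and $\pm|Z|/2$. Let $A_1$ be the corresponding normal operator.

Let ${\cal L}$ be the space of ${\rm Spin}(4)$-equivariant maps $S^3\to(S\otimes\xi_1)_+$. We have
$$S_\pm\otimes\xi_{1,\pm}=(S_+\otimes S_-)\oplus({\rm Sym}^3S_\pm\otimes S_\mp).$$
The stabilizer of a point of $S^3$ is the diagonal $SU(2)$. It fixes a line in $S_+\otimes S_-={\bf C}^4$, and no nonzero vector in the second summand. So $\dim{\cal L}=2$, and every $u\in{\cal L}$ is the restriction of a linear map. Moreover $\sum c(e_\alpha)\partial_\alpha u=0$, because it is an invariant vector in $(S\otimes\xi_1)_-$, which has none.

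Multiplication by $-c(\omega)(\tau_S\otimes v_1(\omega))$, $\omega\in S^3$, is self-adjoint and invertible on ${\cal L}$, and exchanges the two chiralities of $S$. It therefore has an eigenvector $u$ with eigenvalue $\lambda>0$. Then $(\tau_S\otimes v_1(Z))u(Z)=\lambda c(Z)u(Z)$, and so
$$\psi_1=e^{-\lambda|Z|^2/2}u(Z)\in\ker A_1.$$
We now reverse the grading of $\xi_1$, so that $\psi_1$ and $\psi_2$ have opposite degrees.

{\it Step 2. Coupling the two models.} As $\sigma$ is nondegenerate, there is a unique $U(Z):\xi_2\to\xi_1$ such that ${\bf U}=\tau_S\otimes U$ satisfies ${\bf U}(Z)\sigma=u(Z)$. It is linear in $Z$ and reverses the grading. On $\xi=\xi_1\oplus\xi_2$ put
$$v^w=\begin{pmatrix}v_1&wU\\ \bar wU^*&v_2\end{pmatrix},\qquad w\in{\bf C}.$$
On $\Sigma$ we extend $v_1$ and $v_2$ separately, and cut off $U$ away from $o$. For $|w|\le w_0$, with $w_0$ small, $v^w$ is invertible off $o$ and degenerates there to order one. Write $A(w)$ and ${\cal A}_T(w)$ for the associated operators, and $\pi_2$ for the projection onto $\xi_2$. We claim that
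$$\|\pi_2\phi\|\le C|w|\,\|\phi\|\qquad\mbox{for }\phi\in\ker A(w),\ 0<|w|\le w_0.\eqno(4.3)$$
Indeed, let $\phi=(\phi_1,\phi_2)$ have norm one. Then
$$A_1\phi_1+w{\bf U}\phi_2=0,\qquad A_2\phi_2+\bar w{\bf U}^*\phi_1=0.$$
The second equation and (A.1) give $\phi_2=t\psi_2+O(|w|)$ for some $t\in{\bf C}$. The first gives $\langle{\bf U}\phi_2,\psi_1\rangle=0$. Since $\langle{\bf U}\psi_2,\psi_1\rangle>0$, we get $t=O(|w|)$, which proves (4.3).

Now let $w$ be a smooth function on $\partial Y$ with $|w|\le w_0$. Extend it to $Y$ with the same bound, independently of $r$ in the collar. This defines a potential on $X$ which degenerates to order one along $Y$, and
$$B_T(w)=\Lambda\tau'+{\cal A}_T(w(\theta)).$$

{\it Step 3. Producing a large index.} Suppose that $|w|<w_0$, that $w=0$ on an open interval ${\cal I}$, and that $l\ge1$ is an integer. We claim that after an arbitrarily $C^\infty$-small change of $w$ inside ${\cal I}$, there is $T\ge l$ with
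$$\nu(B_T(w),1)\ge l\qquad\mbox{or}\qquad\nu(B_T(w),0)\le-l.\eqno(4.4)$$

Choose a closed interval ${\cal I}'\subset{\cal I}$, and cutoffs $\zeta,\zeta_1\in C_c^\infty({\cal I})$ with values in $[0,1]$, such that $\zeta=1$ on ${\cal I}'$ and $\zeta_1=1$ on ${\rm supp}\,\zeta$. Let $\varphi$ increase smoothly from $0$ to $4\pi l$ across ${\cal I}'$, so that $e^{i\varphi}$ extends by $1$ to the circle. For small $t_0>0$ put
$$w'=w+t_0\zeta_1,\qquad w''=e^{-i\varphi}w',\qquad g=e^{i\varphi\pi_2},\qquad Q=\frac{d\varphi}{d\theta}\,\pi_2\tau'.$$
Both $w'$ and $w''$ tend to $w$ in $C^\infty$ as $t_0\to0$, and $B_T(w'')=g(B_T(w')+Q)g^{-1}$.

By (1.2) and (1.3), $\nu(gB'g^{-1},a)-\nu(B',a)$ is the same for all $a$ and all zeroth order perturbations $B'$ of $B_T(0)$. Take $B'=B_T(0)+Q$, so that $gB'g^{-1}=B_T(0)$. The difference is then the spectral flow of $B_T(0)+tQ$, $0\le t\le1$. This path is constant on the $\xi_1$ summand. On the $\xi_2$ summand it is a sum of two anticommuting terms, so only the kernel ${\bf C}\psi$ of ${\cal A}_T$ contributes. There it is $\Lambda+t\,d\varphi/d\theta$, with spectral flow $2l$. Thus
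$$\nu(B_T(w''),1)=\nu(B_T(w')+Q,1)+2l.\eqno(4.5)$$

Next let $x$ be a unit vector in the kernel of $B_T(w')+t(Q-1)$, where $0\le t\le1$. Since $w'=t_0$ on ${\rm supp}\,\zeta$, the norm of $B_T(t_0)(\zeta x)$ is bounded independently of $T$. As $B_T(t_0)^2=\Lambda^2+{\cal A}_T(t_0)^2$, so is the norm of ${\cal A}_T(t_0)(\zeta x)$. Apply (3.9) to $(\Sigma,o)$ and the reduction $(\ker A(t_0),0)$, for each $\theta$. Since $\pi_2$ commutes with $I$, (4.3) gives
$$\|\pi_2\zeta x\|\le Ct_0+C'T^{-1/2},$$
where $C$ is independent of $t_0$, and $C'$ is independent of $T$. Take $t_0$ small and then $T$ large. Then $\langle(Q-1)x,x\rangle<0$, so the eigenvalues of this path can cross zero only downwards. By (1.3), $\nu(B_T(w')+Q,1)\ge\nu(B_T(w'),0)$. With (4.5) we obtain
$$\nu(B_T(w''),1)\ge\nu(B_T(w'),0)+2l.$$
Hence $w''$ or $w'$ satisfies (4.4).

{\it Step 4. Iteration.} Start from $w=0$, and apply Step 3 for $l=1,2,\dots$ on pairwise disjoint intervals. This gives functions $w^{(l)}$ and numbers $T_l\ge l$. Make the $l$-th change smaller than $2^{-l-1}w_0$ in $C^l$, and so small that it changes $B_{T_1},\dots,B_{T_{l-1}}$ by at most $2^{-l}$ in norm. Then $w^{(l)}$ converges in $C^\infty$ to a function $w$, and $\|B_{T_l}(w)-B_{T_l}(w^{(l)})\|\le1$. By (1.4) and (4.4), for each $l$,
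$$\nu(B_{T_l}(w),2)\ge l\qquad\mbox{or}\qquad\nu(B_{T_l}(w),-1)\le-l.$$
So $\nu(B_{T_l}(w),a)$ is unbounded for $a=2$ or for $a=-1$. Add $-af(r)\gamma\tau$ to the Dirac operator, where $f$ is a cutoff equal to $1$ near $\partial X$. The resulting Dirac type operator $D$ is as required, since $D+TV$ has boundary operator $B_T(w)-a$. Q.E.D.

\section*{Appendix. The normal operator}

We keep the notation of Section 2a). Let $\|\cdot\|_*$ be the norm of Section 3b), taken on a single fiber.

\medskip
{\bf Proposition A.1.} {\it The operator $A_y$ is self-adjoint with compact resolvent, and uniformly in $y$
$$C^{-1}\|w\|_*^2\le\|Aw\|^2+\|w\|^2\le C\|w\|_*^2.\eqno(A.1)$$
Its resolvent preserves smooth families of Schwartz functions. Its spectral subspaces for a bounded interval form a smooth bundle of Schwartz functions wherever the endpoints are not eigenvalues.}

{\it Proof.} One has
$$A^2=-\sum_\alpha\partial_\alpha^2+V_k^2+\sum_\alpha c(e_\alpha)\partial_\alpha V_k.$$
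Here $V_k^2$ is comparable to $|Z|^{2k}$, and the last term is $O(|Z|^{k-1})$. This gives (A.1). Completeness of $N_y$ gives self-adjointness, and (A.1) gives compactness of the resolvent.

The full symbol of $A$ has square $|\xi|^2+V_k^2$. So $A$ is globally elliptic for the weight $1+|\xi|+|Z|^k$, and its resolvent gains one order in the associated Sobolev scale (cf. [NR, Chapter 1]). The intersection of this scale is the Schwartz space. In a local trivialization, $A_y$ is a smooth family of bounded operators between consecutive spaces of the scale. The remaining assertions follow by inversion and contour integration. Q.E.D.

\medskip
The first half of the next proof adapts the construction of spectral sections in [MP].

\medskip
{\bf Theorem A.2.} {\it If $Y$ is oriented and even dimensional, then $A$ has a reduction. For a compact $G$-equivariant family with invariantly oriented fibers, it can be chosen smooth and invariant.}

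{\it Proof.} Let $\tau'$ be the product of $\tau$ and the chirality operator of $c(TY)$. It is a self-adjoint involution which commutes with $\tau$ and $c(TY)$, and anticommutes with $A$. Let $h_m$ be the projection onto the Hermite functions of degree at most $m$ on $N_y$, tensored with the identity of $E^0_y$.

We use even, compactly supported smooth functions with values in $[0,1]$, and write $f$, $g$ for $f(A)$, $g(A)$. Take $f=1$ on $[-1,1]$. By compactness there is $m$ with $\|(1-h_m)f\|\le1/20$ for all $y$. Since $Ah_m$ is bounded, there is $g$, equal to $1$ on $[-1,1]$, with $\|(1-g)h_m\|\le1/20$. Then
$$Q=g\bigl(1-(1-f)(1-h_m)(1-f)\bigr)g$$
satisfies $\|Q-h_m\|\le1/4$. Let $p_1=1_{(1/2,\infty)}(Q)$. It commutes with $\tau$, $\tau'$ and $c(TY)$. It is the identity on ${\cal H}^{\rm low}={\rm ran}\,1_{[-1,1]}(A)$, and zero on the spectral subspace of $A$ outside ${\rm supp}\,g$.

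Let $U$ be obtained by applying to $A$ an odd smooth function equal to the sign function outside $[-1,1]$. Put
$$q=\tfrac12(1+\tau')(1-p_1),\qquad p=1-q-UqU.$$
We have $U^2q=q$, and $U$ anticommutes with $\tau'$. So $q$ and $UqU$ are mutually orthogonal projections. Hence $p$ is a projection, and it commutes with $U$, $\tau$ and $c(TY)$. Like $p_1$, it is the identity on ${\cal H}^{\rm low}$ and zero outside ${\rm supp}\,g$. Locally in $y$, the construction takes place in a smooth spectral bundle of finite rank. Thus $K={\rm ran}\,p$ satisfies Definition 2.2(a).

Let $W=pAp$, which is a potential on $K$. It agrees with $A$ on ${\cal H}^{\rm low}$. On the orthogonal complement of ${\cal H}^{\rm low}$ in $K$ it equals $Up|A|p$, where $U$ is unitary and $p|A|p\ge1$. So Definition 2.2(b) holds with $b=1$. The only choices are $f$, $m$ and $g$. The construction therefore respects collars, parameters and group actions. Q.E.D.

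\medskip
{\bf Proposition A.3.} {\it Suppose that $k=1$ and $V_1(Z)^2=h(Z,Z)Q$, where $h$ is any Euclidean metric on $N$ and $Q$ is a positive endomorphism of $E^0|_Y$. Then $\ker A$ has rank $2^{-n}{\rm rk}\,E^0$ and consists of even functions. Thus case {\rm (iii)} applies.}

{\it Proof.} Fix $y$. The endomorphism $Q$ commutes with $V_1$ and $c(e)$. Passing to an eigenspace and rescaling $h$, we may assume $Q=1$. Diagonalize $h$ in an orthonormal basis, with eigenvalues $\omega_\alpha^2$, where $\omega_\alpha>0$. Then the $\iota_\alpha=\omega_\alpha^{-1}c(e_\alpha)V_1(e_\alpha)$ are commuting self-adjoint involutions, and
$$A^2=\sum_\alpha\bigl(-\partial_\alpha^2+\omega_\alpha^2Z_\alpha^2+\omega_\alpha\iota_\alpha\bigr).$$
The kernel is $\exp(-\frac12\sum\omega_\alpha Z_\alpha^2)$ times the joint $(-1)$-eigenspace of the $\iota_\alpha$. Now $c(e_\alpha)$ anticommutes with $\iota_\alpha$ and commutes with the other involutions. So all $2^n$ joint eigenspaces have the same dimension. Q.E.D.

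\section*{References}

{\small
[APS] M. F. Atiyah, V. K. Patodi and I. M. Singer, Spectral asymmetry and Riemannian geometry I. {\it Math. Proc. Cambridge Philos. Soc.} 77 (1975), 43-69.

[BC] J.-M. Bismut and J. Cheeger, $\eta$-invariants and their adiabatic limits. {\it J. Amer. Math. Soc.} 2 (1989), 33-70.

[BL] J.-M. Bismut and G. Lebeau, Complex immersions and Quillen metrics. {\it Publ. Math. IHES} 74 (1991), 1-297.

[BZ] J.-M. Bismut and W. Zhang, Real embeddings and eta invariants. {\it Math. Ann.} 295 (1993), 661-684.

[BoW] B. Booss-Bavnbek and K. P. Wojciechowski, {\it Elliptic Boundary Problems for Dirac Operators.} Birkh\"auser, 1993.

[D] X. Dai, Adiabatic limits, nonmultiplicativity of signature, and Leray spectral sequence. {\it J. Amer. Math. Soc.} 4 (1991), 265-321.

[DZ] X. Dai and W. Zhang, Real embeddings and the Atiyah-Patodi-Singer index theorem for Dirac operators. arXiv:math/9903152.

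[K] T. Kato, On the upper and lower bounds of eigenvalues. {\it J. Phys. Soc. Japan} 4 (1949), 334-339.

[L] B. Liu, Real embedding and equivariant eta forms. arXiv:1706.07121.

[Ma] M. Maridakis, A localization theorem for Dirac operators. arXiv:2110.11654.

[MP] R. B. Melrose and P. Piazza, Families of Dirac operators, boundaries and the $b$-calculus. {\it J. Diff. Geom.} 46 (1997), 99-180.

[MR] R. B. Melrose and F. Rochon, Index in K-theory for families of fibred cusp operators. arXiv:math/0507590.

[NR] F. Nicola and L. Rodino, {\it Global Pseudo-Differential Calculus on Euclidean Spaces.} Birkh\"auser, 2010.

[PR] I. Prokhorenkov and K. Richardson, Perturbations of Dirac operators. arXiv:math/0307251.

[S] B. Simon, Semiclassical analysis of low lying eigenvalues I. {\it Ann. Inst. H. Poincar\'e A} 38 (1983), 295-308.
}

\end{document}
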